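\documentclass{amsart}
\usepackage{amssymb}

\def\CC{\mathbb C}
\def\NN{\mathbb N}
\def\TT{\mathbb T}
\def\Aa{{\mathcal A}}
\def\Ff{{\mathcal F}}
\def\Nn{{\mathcal N}}
\def\lsp{\operatorname{span}}
\def\clsp{\overline{\lsp}}
\def\id{\operatorname{id}}
\def\L{\Lambda}
\def\Lmin{\Lambda^{\min}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness theorems for higher-rank graphs]{The uniqueness theorems for
the $C^*$-algebras of finitely aligned higher-rank graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 46L05}
\keywords{higher-rank graph; Cuntz-Krieger algebra; uniqueness}

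\begin{abstract}
We give short, self-contained proofs of the gauge-invariant and Cuntz-Krieger
uniqueness theorems of Raeburn, Sims and Yeend for arbitrary finitely aligned
$k$-graphs. Both follow from one proposition about ideals in the core, which we
prove by examining an element of minimal degree. The argument uses no matrix
units, groupoids or Hilbert bimodules.
\end{abstract}

\maketitle

\section{Introduction}

Higher-rank graphs, or $k$-graphs, were introduced by Kumjian and Pask \cite{KP}
as models for a family of $C^*$-algebras which extends that of Cuntz and Krieger
\cite{CK}. Raeburn, Sims and Yeend \cite{RSY} found the right relations for the
large class of \emph{finitely aligned} $k$-graphs $\L$, and proved two uniqueness
theorems for the resulting algebras $C^*(\L)$. These say that a homomorphism
which kills no vertex projection is injective, provided either that it respects
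the gauge action or that $\L$ is aperiodic. The object of this paper is to prove
both theorems, in the same generality, by a much shorter route.

We begin by recalling the existing proofs. The main difficulty lies in the
fixed-point algebra of the gauge action, called the core. In \cite{RSY}, each
finite set of paths $E$ is enlarged to a finite set $\Pi E$ with a strong closure
property. The range projections of the paths in $\Pi E$ are orthogonalised and
used to build matrix units, and the nonzero matrix units are then identified. The
Cuntz-Krieger uniqueness theorem needs a further series of compressions which
preserve the norm on the span of these matrix units. The same apparatus is used
in the later direct treatments \cite{Sims, LS, SWW}, and related analyses of the
core have been carried out for $P$-graphs \cite{BSV, HKLQ}. A second approach
realises $C^*(\L)$ as the algebra of a groupoid, proves amenability, and applies
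general theorems about groupoid algebras \cite{FMY, RSWY}; see \cite{St} for
recent work of this kind. A third identifies $C^*(\L)$ with the
Cuntz-Nica-Pimsner algebra of a product system \cite{SY}, and then invokes the
gauge-invariant uniqueness theorem of \cite{CLSV}. That approach avoids matrix
units, but requires a system of auxiliary bimodules, and a proof that the
covariance condition defined in terms of them is equivalent to the Cuntz-Krieger
relations.

Here we do not describe the core at all. We prove instead that a nonzero ideal of
the core which is invariant under the maps $a \mapsto s^*_\sigma a s_\sigma$
contains a vertex projection (Proposition~\ref{prp:key}). A positive element of
minimal degree in such an ideal annihilates every path of nonzero degree which
occurs in an approximation to it. This forces it to be close to a multiple of a
single product $\prod_{\lambda \in E}(s_v - s_\lambda s^*_\lambda)$, and these
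products are exactly what the fourth Cuntz-Krieger relation controls. We then
apply the proposition to the ideal obtained by averaging an ideal of $C^*(\L)$
over the gauge action. The gauge-invariant uniqueness theorem is immediate. For
the Cuntz-Krieger uniqueness theorem we need only compress an approximation to a
vertex projection, and so one partial isometry $s_\tau$ replaces the
norm-preserving compressions of \cite{RSY}.

The closest precursor of our argument is Kakariadis's short proof \cite{Kak} of
Katsura's gauge-invariant uniqueness theorem \cite{Kat} for a single
$C^*$-correspondence. The idea of passing to the first level of the core which
meets an ideal, and compressing by generators to lower the level, comes from
there. Dor-On and Kakariadis \cite{DK} analyse cores in higher rank using products
of complementary projections, but they assume strong compact alignment, which is
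more restrictive than finite alignment. What we add is the approximation step in
Proposition~\ref{prp:key}, which works for every finitely aligned $k$-graph, and
the deduction of both theorems from that proposition. The remaining devices are
known. Compressing away terms of nonzero degree goes back to Cuntz \cite{C}, we
use aperiodicity in the finite-path form due to Lewin and Sims \cite{LS}, and
studying an ideal through its image under a conditional expectation is standard
for crossed products (see, for example, \cite{AS}).

\smallskip

In Section~\ref{sec:kgraphs} we set up notation and show that the vertex
projections in $C^*(\L)$ are nonzero. Section~\ref{sec:core} contains the key
proposition, and a proof of the theorem on the core in \cite{RSY}. That theorem
includes the assertion that the core is AF; we give a short proof of this too,
although we never use it. Section~\ref{sec:theorems} contains the uniqueness
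theorems. We take only definitions from \cite{RSY}, and assume only elementary
$C^*$-algebra theory.

\section{$k$-graphs and Cuntz-Krieger families}\label{sec:kgraphs}

We give $\NN^k$ the coordinatewise order, with lattice operations $\vee$ and
$\wedge$, and denote its generators by $e_1, \dots, e_k$. By $m < n$ we mean that
$m \le n$ and $m \ne n$.

A \emph{$k$-graph} is a countable category $\L$ with a functor $d : \L \to \NN^k$
such that, whenever $d(\lambda) = m + n$, there is exactly one factorisation
$\lambda = \mu\nu$ with $d(\mu) = m$ and $d(\nu) = n$. Morphisms are called
paths, $r$ and $s$ are the codomain and domain maps, and $\L^n := d^{-1}(n)$. The
objects are identified with the elements of $\L^0$ and called vertices. The paths
in $\lambda\L := \{\lambda\mu : r(\mu) = s(\lambda)\}$ are the \emph{extensions}
of $\lambda$; in particular $v\L = r^{-1}(v)$ for $v \in \L^0$. We put
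$v\L^n := v\L \cap \L^n$ and $\L v := s^{-1}(v)$, and write $\lambda \perp \mu$
when $\lambda\L \cap \mu\L = \emptyset$. Let
\[
\Lmin(\lambda,\mu) := \{(\alpha,\beta) : \lambda\alpha = \mu\beta \in
\L^{d(\lambda) \vee d(\mu)}\}.
\]
Factorising a common extension at $d(\lambda) \vee d(\mu)$ shows that
\begin{equation}\label{eqn:disjoint}
\textstyle \lambda\L \cap \mu\L =
\bigsqcup_{(\alpha,\beta) \in \Lmin(\lambda,\mu)} \lambda\alpha\L,
\end{equation}
so $\lambda \perp \mu$ exactly when $\Lmin(\lambda,\mu)$ is empty. The $k$-graph
is \emph{finitely aligned} if every $\Lmin(\lambda,\mu)$ is finite. A subset $E$
of $v\L$ is \emph{exhaustive} if there is no $\xi \in v\L$ such that
$\xi \perp \lambda$ for all $\lambda \in E$.

\emph{Throughout the paper, $\L$ is an arbitrary finitely aligned $k$-graph.}

\begin{dfn}[{\cite[Definition~2.5]{RSY}}]\label{dfn:CK}
Partial isometries $\{t_\lambda : \lambda \in \L\}$ in a $C^*$-algebra form a
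\emph{Cuntz-Krieger $\L$-family} if
\begin{itemize}
\item[(i)] the $t_v$, for $v \in \L^0$, are mutually orthogonal projections;
\item[(ii)] $t_\lambda t_\mu = t_{\lambda\mu}$ when $s(\lambda) = r(\mu)$;
\item[(iii)] $t^*_\lambda t_\mu = \sum_{(\alpha,\beta) \in \Lmin(\lambda,\mu)}
t_\alpha t^*_\beta$ for all $\lambda$ and $\mu$; and
\item[(iv)] $\prod_{\lambda \in E}(t_v - t_\lambda t^*_\lambda) = 0$ whenever
$v \in \L^0$ and $E \subset v\L$ is finite and exhaustive.
\end{itemize}
We write $C^*(\L)$ for the $C^*$-algebra generated by a universal such family
$\{s_\lambda\}$, and $\pi_t$ for the homomorphism which sends each $s_\lambda$ to
$t_\lambda$.
\end{dfn}

We record some immediate consequences of (i)--(iii). We have $t^*_\lambda t_\mu =
0$ if $\lambda \perp \mu$, and $t^*_\lambda t_\mu = \delta_{\lambda,\mu}
t_{s(\lambda)}$ if $d(\lambda) = d(\mu)$. Also $t_\lambda t^*_\mu = 0$ unless
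$s(\lambda) = s(\mu)$. If $s(\lambda) = s(\mu)$ and $s(\sigma) = s(\tau)$, then
\begin{equation}\label{eqn:product}
t_\lambda t^*_\mu\, t_\sigma t^*_\tau =
\sum_{(\alpha,\beta) \in \Lmin(\mu,\sigma)} t_{\lambda\alpha} t^*_{\tau\beta}.
\end{equation}
Thus the $t_\lambda t^*_\mu$ span the $*$-algebra generated by the family. When
$\lambda = \mu$ and $\sigma = \tau$ the right-hand side of \eqref{eqn:product} is
self-adjoint, so the projections $t_\lambda t^*_\lambda$ commute. For finite
$E \subset v\L$, the product
\[
Q(t)^E_v := \prod_{\lambda \in E}(t_v - t_\lambda t^*_\lambda)
\]
is therefore a projection; we call it a \emph{gap projection}, and interpret it
as $t_v$ when $E$ is empty. For $\xi \in v\L$,
\begin{equation}\label{eqn:gap}
Q(t)^E_v\, t_\xi =
\begin{cases}
0 & \text{if $\xi$ extends some $\lambda \in E$,} \\
t_\xi & \text{if $\xi \perp \lambda$ for all $\lambda \in E$.}
\end{cases}
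\end{equation}

The next result is proved in \cite[Proposition~2.12]{RSY} using boundary paths.
We obtain it from a quotient of the representation on finite paths, in the spirit
of \cite[Section~3]{SY} and \cite[Section~3]{SWW}.

\begin{prop}\label{prp:nonzero}
Every vertex projection $s_v$ in $C^*(\L)$ is nonzero.
\end{prop}

\begin{proof}
Let $\{h_\mu\}$ be the usual basis of $\ell^2(\L)$. Define $T_\lambda h_\mu :=
h_{\lambda\mu}$ if $s(\lambda) = r(\mu)$, and $T_\lambda h_\mu := 0$ otherwise.
Then $T_\lambda$ is a partial isometry with initial projection $T_{s(\lambda)}$
and range $\ell^2(\lambda\L)$, and (i) and (ii) hold. By \eqref{eqn:disjoint},
$T_\lambda T^*_\lambda T_\mu T^*_\mu = \sum_{(\alpha,\beta) \in
\Lmin(\lambda,\mu)} T_{\lambda\alpha} T^*_{\mu\beta}$, and multiplying by
$T^*_\lambda$ on the left and $T_\mu$ on the right gives (iii).

In the $*$-algebra $\Aa := \lsp\{T_\lambda T^*_\mu\}$, consider
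\[
\Nn := \{a \in \Aa : \text{every path has an extension $\tau$ with
$aT_\tau = 0$}\}.
\]
The equation $aT_\tau = 0$ persists when $\tau$ is extended, so $\Nn$ is a left
ideal. To see that it is a right ideal, take $a \in \Nn$, paths $\lambda,\mu$
with the same source, and $\sigma \in \L$. If $\sigma \perp \mu$, then
$aT_\lambda T^*_\mu T_\sigma = 0$. If not, $\sigma$ has an extension $\mu\alpha$;
choosing $\eta$ with $aT_{\lambda\alpha\eta} = 0$ gives
$aT_\lambda T^*_\mu T_{\mu\alpha\eta} = 0$. Hence $\overline{\Nn}$ is a closed
two-sided ideal of the $C^*$-algebra $\overline{\Aa}$.

If $E \subset v\L$ is finite and exhaustive, then $Q(T)^E_v \in \Nn$: this
projection annihilates $T_\sigma$ when $r(\sigma) \ne v$, and every
$\sigma \in v\L$ has an extension to which the first case of \eqref{eqn:gap}
applies. So the images of the $T_\lambda$ in $\overline{\Aa}/\overline{\Nn}$ form
a Cuntz-Krieger $\L$-family. Finally, given $v \in \L^0$ and $a \in \Nn$, choose
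$\tau \in v\L$ with $aT_\tau = 0$. Then $\|T_v - a\| \ge \|(T_v - a)T_\tau\| =
1$. Thus $T_v \notin \overline{\Nn}$, and $s_v \ne 0$.
\end{proof}

\section{Analysis of the core}\label{sec:core}

The universal property provides a strongly continuous \emph{gauge action}
$\gamma$ of $\TT^k$ on $C^*(\L)$ with $\gamma_z(s_\lambda) =
z^{d(\lambda)}s_\lambda$. Its fixed-point algebra $C^*(\L)^\gamma$ is the
\emph{core}. The formula $\Phi(a) := \int_{\TT^k} \gamma_z(a)\,dz$ defines a
faithful conditional expectation onto the core, and $\Phi(s_\lambda s^*_\mu) =
\delta_{d(\lambda),d(\mu)} s_\lambda s^*_\mu$. Our goal in this section is the
following result, which is \cite[Theorem~3.1]{RSY}.

\begin{theorem}\label{thm:core}
The core $C^*(\L)^\gamma$ is AF, and $\pi_t$ is injective on it for every
Cuntz-Krieger $\L$-family $\{t_\lambda\}$ in which all the $t_v$ are nonzero.
\end{theorem}

For $n \in \NN^k$, put
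\[
A_n := \lsp\{s_\lambda s^*_\mu : \lambda,\mu \in \L^n\}
\quad\text{and}\quad
\Ff_n := \overline{\textstyle\sum_{m \le n} A_m}.
\]
Equation~\eqref{eqn:product} gives $A_m A_n \subset A_{m \vee n}$. So the $\Ff_n$
are $C^*$-algebras which increase with $n$, and the formula for $\Phi$ shows that
their union is dense in the core. We also have
\begin{equation}\label{eqn:lower}
s^*_\sigma \Ff_n s_\sigma \subset \Ff_{n - d(\sigma)}
\quad\text{whenever $d(\sigma) \le n$.}
\end{equation}
Indeed, let $\lambda,\mu \in \L^m$ with $m \le n$. Applying (iii) twice writes
$s^*_\sigma s_\lambda s^*_\mu s_\sigma$ as a sum of terms $s_\alpha s^*_\beta
s_{\beta'} s^*_{\alpha'}$ with $d(\beta) = d(\beta')$ and $d(\alpha) = d(\alpha')
= (m \vee d(\sigma)) - d(\sigma) \le n - d(\sigma)$, and each such term is $0$ or
$s_\alpha s^*_{\alpha'}$.

\begin{prop}\label{prp:key}
Let $J$ be a nonzero closed ideal of $C^*(\L)^\gamma$ such that
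$s^*_\sigma J s_\sigma \subset J$ for all $\sigma \in \L$. Then $J$ contains a
vertex projection.
\end{prop}

\begin{proof}
Some $J \cap \Ff_n$ is nonzero, for otherwise the quotient map would be isometric
on a dense subalgebra of the core. Choose a minimal such $n$, and a nonzero
$a \in J \cap \Ff_n$. There is a vertex $v$ with $as_v \ne 0$. After replacing
$a$ by a multiple of $s_v a^*a s_v$, we have $a = s_v a s_v \ge 0$ and
$\|a\| = 1$. If $0 < d(\mu) \le n$, then $s^*_\mu a s_\mu$ lies in
$J \cap \Ff_{n - d(\mu)}$ by \eqref{eqn:lower}, and is zero by minimality. Since
$a$ is positive, it follows that
\begin{equation}\label{eqn:kills}
a s_\mu = 0 \quad\text{whenever $0 < d(\mu) \le n$.}
\end{equation}

Choose $b \in \sum_{m \le n} A_m$ with $\|a - b\| < 1/2$. We may replace $b$ by
$s_v b s_v$, and then
\[
b = c\,s_v + \sum_{\lambda,\mu \in E} b_{\lambda,\mu} s_\lambda s^*_\mu
\]
for some scalars $c$, $b_{\lambda,\mu}$ and some finite set
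$E \subset \{\mu \in v\L : 0 < d(\mu) \le n\}$. Let $Q := Q(s)^E_v$. Then
$aQ = a$ by \eqref{eqn:kills}, and $bQ = cQ$ by \eqref{eqn:gap}. Hence
\[
\|a - cQ\| = \|(a - b)Q\| < 1/2.
\]
Because $\|a\| = 1$, this forces $Q \ne 0$ and $|c| > 1/2$. Thus
$\|c^{-1}a - Q\| < 1$. The image of $Q$ in $C^*(\L)^\gamma/J$ is then a
projection of norm less than $1$, so $Q \in J$.

Since $Q \ne 0$, relation (iv) implies that $E$ is not exhaustive. Take
$\xi \in v\L$ with $\xi \perp \lambda$ for all $\lambda \in E$. By
\eqref{eqn:gap}, $s_{s(\xi)} = s^*_\xi Q s_\xi \in J$.
\end{proof}

\begin{rmk}
Relation (iv) enters only in the last paragraph. For any family $\{t_\lambda\}$
satisfying (i)--(iii), the first two paragraphs show that a nonzero closed ideal
of $\clsp\{t_\lambda t^*_\mu : d(\lambda) = d(\mu)\}$ which is invariant under
the maps $a \mapsto t^*_\sigma a t_\sigma$ contains a nonzero gap projection.
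This helps to explain why the relation has the form of a product; compare
\cite[Appendix~A]{RSY}.
\end{rmk}

The next lemma is needed only for the first assertion of
Theorem~\ref{thm:core}. It is an easy case of the classical fact that local
finiteness is preserved by extensions. Call a $*$-algebra \emph{locally finite}
if each of its finite subsets lies in a finite-dimensional $*$-subalgebra.

\begin{lemma}\label{lem:locfin}
For each $n \in \NN^k$, the $*$-algebra $\sum_{m \le n} A_m$ is locally finite.
\end{lemma}

\begin{proof}
Each $A_m$ is locally finite, because $\lsp\{s_\lambda s^*_\mu : \lambda,\mu \in
G\}$ is a $*$-algebra for every finite $G \subset \L^m$. List the $m \le n$ as
$m^1, \dots, m^L$ in such a way that $m^i \le m^j$ implies $i \le j$. Since
$A_{m^i}A_{m^j} \subset A_{m^i \vee m^j}$, each $K_j := A_{m^j} + \dots +
A_{m^L}$ is a $*$-ideal of $K_1$. It suffices to show that if $K_{j+1}$ is
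locally finite, then so is $K_j$.

A finite subset of $K_j$ lies in $B + Y$ for some finite-dimensional
$*$-subalgebras $B \subset A_{m^j}$ and $Y \subset K_{j+1}$. The space
$\lsp(Y \cup BY \cup YB \cup BYB)$ is finite-dimensional, self-adjoint, and
contained in $K_{j+1}$, so it generates a finite-dimensional $*$-algebra $C$.
That space is invariant under left and right multiplication by $B$, and hence so
is $C$. Thus $B + C$ is a finite-dimensional $*$-subalgebra of $K_j$ containing
$B + Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:locfin}, the dense subalgebra $\sum_n A_n$ of the core is
locally finite. It has a countable spanning set, so it is the union of an
increasing sequence of finite-dimensional $C^*$-algebras, and the core is AF. The
ideal $J := \ker\pi_t \cap C^*(\L)^\gamma$ satisfies $s^*_\sigma J s_\sigma
\subset J$ for all $\sigma$ and contains no vertex projection, so it is zero by
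Proposition~\ref{prp:key}.
\end{proof}

\section{The uniqueness theorems}\label{sec:theorems}

We use Proposition~\ref{prp:key} in the following form.

\begin{prop}\label{prp:average}
If $I$ is a nonzero closed ideal of $C^*(\L)$, then $\overline{\Phi(I)}$ contains
a vertex projection.
\end{prop}

\begin{proof}
Since $\Phi$ is a faithful conditional expectation, $\overline{\Phi(I)}$ is a
nonzero closed ideal of the core. From $\gamma_z(s^*_\sigma a s_\sigma) =
s^*_\sigma \gamma_z(a) s_\sigma$ we get $s^*_\sigma \Phi(a) s_\sigma =
\Phi(s^*_\sigma a s_\sigma)$, so Proposition~\ref{prp:key} applies.
\end{proof}

\subsection{The gauge-invariant uniqueness theorem}

The next two statements are Theorem~4.2 and Corollary~4.3 of \cite{RSY}.

\begin{theorem}\label{thm:giut}
Let $\pi$ be a homomorphism of $C^*(\L)$ which is nonzero on every $s_v$. If
$\TT^k$ has an action $\theta$ on $\pi(C^*(\L))$ with $\theta_z \circ \pi = \pi
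\circ \gamma_z$ for all $z$, then $\pi$ is injective.
\end{theorem}

\begin{proof}
The closed ideal $I := \ker\pi$ is invariant under $\gamma$, so
$\overline{\Phi(I)} \subset I$. As $I$ contains no vertex projection,
Proposition~\ref{prp:average} gives $I = 0$.
\end{proof}

\begin{cor}
Up to canonical isomorphism, exactly one $C^*$-algebra is generated by a
Cuntz-Krieger $\L$-family $\{t_\lambda\}$ with all $t_v$ nonzero and carries a
strongly continuous action $\theta$ of $\TT^k$ with $\theta_z(t_\lambda) =
z^{d(\lambda)}t_\lambda$.
\end{cor}

\begin{proof}
By Proposition~\ref{prp:nonzero}, $C^*(\L)$ is such an algebra. By
Theorem~\ref{thm:giut}, $\pi_t$ is an isomorphism onto any other.
\end{proof}

\subsection{The Cuntz-Krieger uniqueness theorem}

To state the hypothesis of \cite{RSY} we need its boundary paths. For
$m \in (\NN \cup \{\infty\})^k$, let $\Omega_{k,m}$ be the $k$-graph whose
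vertices are the $p \in \NN^k$ with $p \le m$, and which has one path $(p,q)$,
with range $p$, source $q$ and degree $q - p$, for each pair of vertices
$p \le q$. A degree-preserving functor $x : \Omega_{k,m} \to \L$ is determined by
$m$ and the initial segments $x(0,n)$. It is a \emph{boundary path} if
$\Omega_{k,m}$ has a vertex $n_x$ such that
\begin{equation}\label{eqn:boundary}
x(n)\L^{e_i} = \emptyset \quad\text{for all $n \in \NN^k$ and $i$ with
$n_x \le n \le m$ and $n_i = m_i$.}
\end{equation}
The set of boundary paths with $x(0) = v$ is denoted $v\L^{\le\infty}$. For such
an $x$ and $\alpha \in \L v$, we write $\alpha x$ for the degree-preserving
functor on $\Omega_{k,d(\alpha)+m}$ which has the paths $\alpha\,x(0,n)$ among
its initial segments. The next two statements are Theorem~4.5 and Corollary~4.6
of \cite{RSY}.

\begin{theorem}\label{thm:CKut}
Assume that
\begin{equation}\label{eqn:B}
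\text{every vertex $v$ admits $x \in v\L^{\le\infty}$ for which
$\alpha \mapsto \alpha x$ is injective on $\L v$.}\tag{B}
\end{equation}
Then every homomorphism $\pi$ of $C^*(\L)$ which is nonzero on every $s_v$ is
injective.
\end{theorem}

\begin{cor}
If $\L$ satisfies \eqref{eqn:B}, then up to canonical isomorphism exactly one
$C^*$-algebra is generated by a Cuntz-Krieger $\L$-family with all $t_v$ nonzero.
\end{cor}

\begin{proof}
Combine Proposition~\ref{prp:nonzero} with Theorem~\ref{thm:CKut}.
\end{proof}

We prove the theorem with two lemmas. The first says that \eqref{eqn:B} implies
aperiodicity in the sense of Lewin and Sims, and is our only use of boundary
paths. It is known (see \cite[Section~3]{LS}, and compare
\cite[Lemma~6.4]{Sims}), and we include a direct proof.

\begin{lemma}\label{lem:separate}
Assume \eqref{eqn:B}. If $\alpha,\beta \in \L v$ are distinct, then
$\alpha\eta \perp \beta\eta$ for some $\eta \in v\L$.
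\end{lemma}

\begin{proof}
Take $x : \Omega_{k,m} \to \L$ as in \eqref{eqn:B}. Suppose that
$\alpha\,x(0,n)$ and $\beta\,x(0,n)$ have a common extension $\rho_n$ for every
$n \in \NN^k$ with $n \le m$. We obtain a contradiction by showing that
$\alpha x = \beta x$.

If $m_i < \infty$, choose $n$ with $n_x \le n \le m$ and $n_i = m_i$. By
\eqref{eqn:boundary} and factorisation, every path with range $x(n)$ has degree
$0$ in the $i$th coordinate. Hence $d(\alpha)_i + n_i = d(\rho_n)_i = d(\beta)_i
+ n_i$. It follows that $d(\alpha) + m = d(\beta) + m$, so $\alpha x$ and
$\beta x$ have the same domain. Given a vertex $p$ of this domain, put
$n := p \wedge m$. Then $p \le d(\alpha) + n$ and $p \le d(\beta) + n$, so
$(\alpha x)(0,p)$ and $(\beta x)(0,p)$ are both equal to the initial segment of
$\rho_n$ of degree $p$. Thus $\alpha x = \beta x$.
\end{proof}

\begin{lemma}\label{lem:compress}
Assume \eqref{eqn:B}, and let $b \in \lsp\{s_\lambda s^*_\mu : d(\lambda) \ne
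d(\mu)\}$. Then every path $\sigma$ has an extension $\tau$ such that
$s^*_\tau b s_\tau = 0$.
\end{lemma}

\begin{proof}
The equation $s^*_\tau b s_\tau = 0$ persists when $\tau$ is extended, so we can
treat the terms of $b$ one after another, and may assume that $b = s_\lambda
s^*_\mu$. If $\sigma \perp \lambda$, take $\tau = \sigma$; otherwise replace
$\sigma$ by a common extension of $\sigma$ and $\lambda$. Now do the same with
$\mu$. We are left with the case $\sigma = \lambda\alpha = \mu\beta$, in which
$s^*_\sigma b s_\sigma = s^*_\alpha s_\beta$. Here $s(\alpha) = s(\beta)$ and
$d(\alpha) \ne d(\beta)$, so Lemma~\ref{lem:separate} provides $\eta$ with
$\alpha\eta \perp \beta\eta$. Then $\tau := \sigma\eta$ satisfies
$s^*_\tau b s_\tau = s^*_{\alpha\eta}s_{\beta\eta} = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CKut}]
Suppose that $\ker\pi \ne 0$. By Proposition~\ref{prp:average}, there are
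$a \in \ker\pi$ and $v \in \L^0$ with $\|\Phi(a) - s_v\| < 1/2$. The bounded map
$\id - \Phi$ takes values in $\clsp\{s_\lambda s^*_\mu : d(\lambda) \ne
d(\mu)\}$, so there exists $b$ as in Lemma~\ref{lem:compress} with
$\|a - \Phi(a) - b\| < 1/2$. That lemma gives $\tau \in v\L$ with
$s^*_\tau b s_\tau = 0$. Since $\pi(a) = 0$, we have
\[
\|\pi(s_{s(\tau)})\| = \|\pi(s^*_\tau(s_v + b - a)s_\tau)\|
\le \|s_v + b - a\| < 1.
\]
So the projection $\pi(s_{s(\tau)})$ is zero, contrary to hypothesis.
\end{proof}

\end{document}
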